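\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title[An Elementary Solution of the chGOE--GAOE Transition]
{Breaking chirality without group integrals: An elementary solution of the chiral orthogonal to antisymmetric Hermitian transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Akemann, Kieburg, Mielke and Vidal solved the random matrix ensemble that interpolates between the chiral Gaussian orthogonal ensemble and Gaussian antisymmetric Hermitian matrices. We give a short proof of their result, including the joint density, the skew-orthogonal polynomials, all normalisation constants and the Pfaffian correlation kernels. It covers every matrix size, both topological indices, and couplings on either side of $a=1$. The only input from random matrix theory is the unnormalised eigenvalue density of each limiting ensemble. A degree argument replaces the Harish-Chandra integral, a count of matchings replaces supersymmetry and bosonisation, and one integration by parts yields the skew-orthogonality relations and norms for both parities.
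\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The gradual breaking of a symmetry can be modelled by adding two Gaussian random matrices from different symmetry classes, as Pandey and Mehta did for time reversal~\cite{PM}. Motivated by Majorana modes in quantum wires, Akemann, Kieburg, Mielke and Vidal~\cite{AKMV} introduced the ensemble
\begin{equation}\label{J}
J=i\begin{pmatrix} aA& W\\ -W^\top& aB\end{pmatrix},
\end{equation}
with $A$ and $B$ real antisymmetric of sizes $n$ and $n+\nu$, $W$ real, and $\nu=0,1$. The coupling $a$ leads from the chiral Gaussian orthogonal ensemble (chGOE) at $a=0$ to the Gaussian ensemble of antisymmetric Hermitian matrices (GAOE) at $a=1$, while the number $\nu$ of zero modes stays fixed. The main result of~\cite{AKMV} is that the singular values of $J$ form a Pfaffian point process, with explicit weights and skew-orthogonal polynomials (sOP).

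We know of two routes to this structure. The one in~\cite{AKMV} obtains the joint probability density function (jpdf) from the Harish-Chandra integral over the orthogonal group~\cite{HC}, and its constant from two Selberg integrals. The sOP are computed by Grassmann integration and bosonisation, and their skew-orthogonality is shown separately for even and odd $n$. The second route identifies the singular values, for $a<1$, with non-colliding Bessel processes of index $\nu-\frac12$, cf.~\cite{KT04}. Katori~\cite{Katori} proved that such processes are Pfaffian when started from a density of chGOE type. His proof rests on the Karlin--McGregor formula and on the solution of the non-colliding generalised meanders~\cite{KT07}, and it displays the kernels for even $n$ as Laguerre series.

The present derivation needs neither of these theories. It is organised around one operation, the smoothing of a polynomial by Gaussian noise. Applied to polynomials in a matrix, it gives the jpdf. Applied to polynomials in one variable, it turns each sOP into a single Laguerre polynomial or a total derivative.

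Several ingredients have a history, although we prove each in the form needed. Identity~\eqref{transfer} below is a version of Harish-Chandra's formula for the radial Laplacian, which underlies the heat-flow proofs of his integral~\cite{IZ,McS}. We deduce it from orthogonality and degrees alone. The closest viewpoint we know is that of Miglioli~\cite{Mig}, who relates the unitary group integral to a unitary map between invariant Segal--Bargmann spaces. Transporting sOP along a transition with the one-particle evolution is the method of Forrester, Nagao and Honner~\cite{FNH}, and the role of total derivatives for classical weights is explained in~\cite{AFNM}. Averaged characteristic polynomials were identified with matching polynomials by Godsil and Gutman~\cite{GG}. The passage from sOP to kernels follows~\cite{TW,Rains,BS,Sinclair}.

Section~\ref{sec:results} contains the model and the complete statement. We derive the jpdf in Section~\ref{sec:jpdf}, and the sOP, constants and kernels in Section~\ref{sec:sop}, before concluding in Section~\ref{sec:conc}. Appendix~\ref{app:weights} expresses the weights by error functions, and Appendix~\ref{app:cont} extends the results from $a<1$ to $a>1$.

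\section{The Transition Ensemble and Main Results}\label{sec:results}

\subsection{The Matrix Model}

The independent entries of $A$, $B$ and $W$ in~\eqref{J} are centred Gaussians of variance $1/4$. The eigenvalues of $J$ are $\pm\lambda_1,\dots,\pm\lambda_n$, with unordered singular values $\lambda_j\ge0$, and one further zero if $\nu=1$. We denote the average by $\langle\,\cdot\,\rangle_n$, suppress the fixed index $\nu$, and set
\begin{equation}
u=\frac{a^2}{4},\qquad v=\frac14,\qquad s=v-u=\frac{1-a^2}{4},\qquad \gamma=\frac{\sqrt{1-a^2}}{a}.
\end{equation}
The entries of $-iJ$ above the diagonal thus have variance $u$ inside the diagonal blocks and $v$ outside them. For $0<a<1$ we may therefore write $J=X+Y$ with independent summands, where $Y$ is a GAOE matrix with entries of variance $u$, and $X$ is a chGOE matrix whose off-diagonal block has entries of variance $s$. Put
\begin{equation}
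\Delta_n(\{\lambda^2\})=\prod_{j<k}(\lambda_k^2-\lambda_j^2),\qquad
V(\lambda)=\Delta_n(\{\lambda^2\})\prod_{j=1}^n\lambda_j^\nu .
\end{equation}
We take from the textbooks~\cite{Mehta,Forrester} that the singular values of these two classical ensembles have densities on $(0,\infty)^n$ proportional to
\begin{equation}\label{ends}
V(\lambda)^2\,e^{-|\lambda|^2/(2u)}\quad\text{for }Y,\qquad\qquad
|V(\lambda)|\,e^{-|\lambda|^2/(2s)}\quad\text{for }X .
\end{equation}
Their normalisations will not be needed.

\subsection{Joint Density and Polynomials}

The main theorem of~\cite{AKMV} consists of the statements (I)--(IV) below. They hold for all $n\ge1$, $\nu=0,1$ and $a>0$ with $a\neq1$. For $a>1$ we read $\sqrt{1-a^2}=i\sqrt{a^2-1}$.

\medskip\noindent\textbf{(I)} \emph{The jpdf of the singular values is}
\begin{equation}\label{jpdf}
P_n(\lambda)=C_n\,\Delta_n(\{\lambda^2\})\times
\begin{cases}
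\Pf\,[G(\lambda_j,\lambda_k)]_{j,k=1}^n, & n\text{ even},\\[1mm]
\Pf\begin{bmatrix}G(\lambda_j,\lambda_k)&g(\lambda_j)\\-g(\lambda_k)&0\end{bmatrix}_{j,k=1}^n, & n\text{ odd},
\end{cases}
\end{equation}
\emph{where, with $\kappa=a\sqrt{1-a^2}\sqrt{\pi/8}$,}
\begin{align}
g(x)&=\kappa\, e^{-2x^2}\big(x\erf[\sqrt2\gamma x]\big)^\nu,\label{g}\\
G(x,y)&=\kappa^2(xy)^\nu e^{-2(x^2+y^2)}\Big(\erf[\gamma(y-x)]\erf[\gamma(x+y)]\label{G}\\
&\hspace{35mm}-\delta_{\nu,1}\frac{2}{\sqrt\pi}\int_{\sqrt2\gamma x}^{\sqrt2\gamma y}dz\,\erf[\sqrt2\gamma(x+y)-z]\,e^{-z^2}\Big),\nonumber\\
C_n&=\frac{2^{n(3+n+\nu)/2}}{a^n(1-a^2)^{n(n+\nu)/2}}\prod_{j=0}^{n-1}\frac{1}{\Gamma\big(\frac{j+3}2\big)\Gamma\big(\frac{j+\nu+1}{2}\big)}.\label{C}
\end{align}

For an even polynomial $f$ we write $\hat f(x)=x^\nu f(x)$. The Heine-like averages
\begin{equation}\label{heine}
\hat p_j(x)=\big\langle\det(x-J)\big\rangle_j,\qquad
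\hat q_j(x)=\Big\langle\det(x-J)\Big(x^2+\tfrac12\Tr J^2+c_j\Big)\Big\rangle_j
\end{equation}
define monic polynomials $p_j$ and $q_j$ of degrees $j$ and $j+1$ in $x^2$. The constant $c_j$ is arbitrary, so we use $\equiv$ for equality up to adding a constant multiple of $\hat p_j$.

\medskip\noindent\textbf{(II)} \emph{For all $j\ge0$,}
\begin{align}
\hat p_j(x)&=\partial_\sigma^{\,j}\partial_\tau^{\,j+\nu}\cE\big|_{\sigma=\tau=0},\qquad
\cE=\exp\Big[x(\sigma+\tau)-\frac u2(\sigma^2+\tau^2)-v\sigma\tau\Big],\label{pgen}\\
\hat q_j(x)&\equiv\Big[x^2-\frac1{16}\partial_x^2+\frac{a^4-1}{2}\partial_{a^2}\Big]\hat p_j(x)
\equiv\hat p_{j+1}(x)-s^2j(j+\nu)\,\hat p_{j-1}(x).\label{q}
\end{align}
\emph{For $a<1$ one also has}
\begin{equation}\label{pgauss}
\hat p_j(x)=\frac{4}{\pi\sqrt{1-a^4}}\int_{\R^2}dy\,dz\;e^{-\frac{4y^2}{1+a^2}-\frac{4z^2}{1-a^2}}(x+iy+z)^j(x+iy-z)^{j+\nu}.
\end{equation}
Formula~\eqref{pgen} appears in~\cite{AKMV} as a double contour integral. The last expression in~\eqref{q}, in which $p_{-1}=0$, is not given there for general $a$. It is the key to our proof of skew-orthogonality.

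\subsection{Kernels for Even and Odd Dimension}

Let $\bar g=\int_0^\infty dx\,g(x)$ and
\begin{equation}\label{H}
H(x,y)=G(x,y)-\frac{g(x)}{\bar g}\int_0^\infty dx'\,G(x',y)-\frac{g(y)}{\bar g}\int_0^\infty dy'\,G(x,y').
\end{equation}
We set $\langle f_1,f_2\rangle_e=\int_0^\infty\!\int_0^\infty dx\,dy\,f_1(x)f_2(y)G(x,y)$, and define $\langle f_1,f_2\rangle_o$ in the same way with $H$.

\medskip\noindent\textbf{(III)} \emph{With the product $e$ if $j,k$ are both even, and $o$ if both are odd,}
\begin{equation}\label{skew}
\langle p_j,p_k\rangle=\langle q_j,q_k\rangle=0,\qquad \langle p_j,q_k\rangle=h_j\delta_{jk},\qquad
h_j=\frac{\pi a^2(1-a^2)^{2j+2+\nu}}{2^{4j+2\nu+7}}\,j!\,(j+\nu)!\,.
\end{equation}
\emph{For odd $j$, both $f=p_j$ and $f=q_j$ satisfy $\langle f,1\rangle_o=\int_0^\infty dx\,f(x)g(x)=0$.}

\medskip
Put $G_n=G$ and $\theta=0$ for even $n$, and $G_n=H$ and $\theta=1$ for odd $n$. Define $\tilde f(x)=\int_0^\infty dy\,G_n(x,y)f(y)$ and
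\begin{equation}\label{kernels}
\begin{split}
I(x,y)&=\sum_j\frac{q_j(x)p_j(y)-p_j(x)q_j(y)}{h_j},\\
S(x,y)&=\sum_j\frac{p_j(x)\tilde q_j(y)-q_j(x)\tilde p_j(y)}{h_j}+\theta\,\frac{g(y)}{\bar g},\\
D(x,y)&=\sum_j\frac{\tilde q_j(x)\tilde p_j(y)-\tilde p_j(x)\tilde q_j(y)}{h_j}+G_n(x,y),
\end{split}
\end{equation}
where the sums run over $j=\theta,\theta+2,\dots,n-2$.

\medskip\noindent\textbf{(IV)} \emph{The correlation functions $R_k=\frac{n!}{(n-k)!}\int P_n\,d\lambda_{k+1}\cdots d\lambda_n$ are}
\begin{equation}\label{Rk}
R_k(\lambda_1,\dots,\lambda_k)=\Pf\,[K(\lambda_i,\lambda_l)]_{i,l=1}^k,\qquad
K(x,y)=\begin{pmatrix}I(x,y)&S(x,y)\\-S(y,x)&D(x,y)\end{pmatrix}.
\end{equation}

We have corrected two misprints in the arXiv text of~\cite{AKMV}, which has $-S(x,y)$ in the lower left entry of $K$, and $g(x)$ in the last term of $S$. Neither affects the spectral density. In the remainder of the main text we assume $0<a<1$.

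\section{Joint Probability Density of the Singular Values}\label{sec:jpdf}

\subsection{From Matrix Noise to Vector Noise}

For a polynomial $F$ in any number of real variables, let
\begin{equation}
\cT F(x)=\E\,F(x+Z),
\end{equation}
where the coordinates of $Z$ are independent centred Gaussians of variance $u$. Orthogonality refers to the law of $Z$ in this subsection. We use one simple property.
\begin{quote}
$(*)$ \emph{If $F$ has degree $d$ and is orthogonal to all polynomials of lower degree, then $\cT F$ is the homogeneous part $F^{\rm top}$ of degree $d$.}
\end{quote}
Indeed, $\cT$ changes only terms of degree below $d$. For a multi-index with $|\alpha|<d$, Gaussian integration by parts turns $\partial^\alpha\cT F(0)=\E\,\partial^\alpha F(Z)$ into the scalar product of $F$ with a polynomial of degree $|\alpha|$, and this vanishes.

Now let $f(\lambda)$ be a symmetric polynomial in $\lambda_1^2,\dots,\lambda_n^2$. It is a polynomial in the power sums $\sum_j\lambda_j^{2k}=\frac12\Tr J^{2k}$, and so defines a polynomial $F(J)$ in the independent entries of $-iJ$ which is invariant under conjugation by $O(2n+\nu)$. Restriction to the block-diagonal normal form shows that every invariant polynomial arises in this way. The correspondence preserves homogeneous components and their degrees. We claim that for every fixed imaginary antisymmetric matrix $X$ with singular values $\xi$,
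\begin{equation}\label{transfer}
V(\xi)\,\E_Y F(X+Y)=\cT(Vf)(\xi).
\end{equation}

The products $Vf$ are exactly the polynomials that are antisymmetric under permutations and have parity $(-1)^\nu$ in each variable. They are spanned by the determinants $\det[\mathrm{He}_{2k_i+\nu}(\lambda_j)]$ with $0\le k_1<\dots<k_n$, where $\mathrm{He}_k$ are the Hermite polynomials for variance $u$. By linearity we may take $Vf$ to be such a determinant. It is then orthogonal to all polynomials on $\R^n$ of lower degree.

If $F_1$ is invariant and $\deg F_1<\deg F$, the first density in~\eqref{ends} now gives
\begin{equation}
\E\,[F(Y)F_1(Y)]\propto\int_{\R^n}d\lambda\,(Vf)(\lambda)\,(Vf_1)(\lambda)\,e^{-|\lambda|^2/(2u)}=0 .
\end{equation}
The same expectation vanishes when $F_1$ is not invariant, since replacing $F_1$ by its mean over all conjugations neither changes the expectation nor raises the degree. Hence $(*)$ applies both to $F$ and to $Vf$. As $V$ is homogeneous, both sides of~\eqref{transfer} equal $V(\xi)f^{\rm top}(\xi)$, which proves the claim.

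\subsection{Derivation of the Pfaffian}\label{sec:pf}

Set
\begin{equation}\label{rho}
w(\xi)=e^{-\xi^2/(2s)},\qquad \rho(x,\xi)=\tfrac12\,w(\xi)\,e^{-(x-\xi)^2/(2u)} .
\end{equation}
We divide~\eqref{transfer} by $V(\xi)$ and average with the second density in~\eqref{ends}. Only the sign of $V$ remains, and the integrand is even in each $\xi_j$. With constants independent of $f$,
\begin{equation}\label{moments}
\begin{split}
\langle f\rangle_n&\propto\int_{\R^n}d\xi\,\sign V(\xi)\;\cT(Vf)(\xi)\prod_jw(\xi_j)\\
&\propto\int_{\R^n}d\lambda\,f(\lambda)\,\Big\{V(\lambda)\int_{\R^n}d\xi\,\sign V(\xi)\prod_j\rho(\lambda_j,\xi_j)\Big\}.
\end{split}
\end{equation}
The function in braces is invariant under permutations and sign changes of the $\lambda_j$. So is the law of the singular values, once they are given a random order and random signs. By~\eqref{moments}, all moments of these two measures agree up to a common factor. Both have Gaussian tails, so their Fourier transforms are entire and determined by the moments. The function in braces is therefore proportional to $P_n$.

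Next let $\epsilon(\xi,\eta)=\sign(\eta^2-\xi^2)\sign(\xi\eta)^\nu$. Almost everywhere we have
\begin{equation}
\sign V(\xi)=\Pf\,[\epsilon(\xi_j,\xi_k)]_{j,k=1}^n,
\end{equation}
where for odd $n$ the matrix is bordered by the column $\sign(\xi_j)^\nu$ as in~\eqref{jpdf}, cf.~\cite{dB}. Indeed, both sides transform alike under permutations and sign changes. For $0<\xi_1<\dots<\xi_n$ all entries above the diagonal are $1$, and expansion along the first row shows inductively that the Pfaffian is $1$.

In each term of the Pfaffian, every variable occurs in exactly one factor. The $\xi$-integrals in~\eqref{moments} can thus be performed entry by entry. This gives~\eqref{jpdf} with
\begin{equation}\label{weights}
G(x,y)=(xy)^\nu\int_{\R^2}d\xi\,d\eta\,\rho(x,\xi)\rho(y,\eta)\,\epsilon(\xi,\eta),\qquad
g(x)=x^\nu\int_\R d\xi\,\rho(x,\xi)\sign(\xi)^\nu .
\end{equation}
Appendix~\ref{app:weights} shows that these are~\eqref{G} and~\eqref{g}. The constant $C_n$ is found in Subsection~\ref{sec:kernels}.

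\section{Skew-Orthogonal Polynomials}\label{sec:sop}

\subsection{The Generating Function}

Expand $\det(x-J)$ as a sum over permutations. A cycle of length at least three contains some independent centred entry exactly once, so only involutions survive the average. Each fixed point contributes $x$. Each transposition contributes $-u$ if its two indices lie in the same block, and $-v$ otherwise. By the product rule, the same sum over partial matchings results when the $2j+\nu$ derivatives in~\eqref{pgen} act on $\cE$. This proves~\eqref{pgen}.

Formula~\eqref{pgauss} follows by differentiating
\begin{equation}
\cE=\E\,e^{\sigma(x+iy+z)+\tau(x+iy-z)},
\end{equation}
where $y$ and $z$ are independent centred Gaussians of variances $(v+u)/2$ and $(v-u)/2$.

For $q_j$ we regard $u$ and $v$ as independent parameters. Multiplying the centred Gaussian density of variance $r$ by the square of its variable is the same as applying $r+2r^2\partial_r$. Inserting $\frac12\Tr J^2=\sum_{k<l}|J_{kl}|^2$ into an average therefore acts as $2u^2\partial_u+2v^2\partial_v$ plus a constant. So, up to a multiple of $\hat p_j$, we obtain $\hat q_j$ by applying the derivatives in~\eqref{pgen} to
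\begin{equation}
\begin{split}
\big(x^2-u^2(\sigma^2+\tau^2)-2v^2\sigma\tau\big)\cE
&=\big(x^2-v^2\partial_x^2+2(u^2-v^2)\partial_u\big)\cE\\
&=\big(\partial_\sigma\partial_\tau-s^2\sigma\tau+v+(u+v)(\sigma\partial_\sigma+\tau\partial_\tau)\big)\cE .
\end{split}
\end{equation}
Both equalities are checked by differentiating $\cE$, using $s=v-u$ and
\begin{equation}\label{mixed}
\partial_\sigma\partial_\tau\cE=\big((x-u\sigma-v\tau)(x-u\tau-v\sigma)-v\big)\cE .
\end{equation}
The first line gives the differential operator in~\eqref{q}. In the second line, $\partial_\sigma\partial_\tau$ yields $\hat p_{j+1}$, the factor $\sigma\tau$ yields $j(j+\nu)\hat p_{j-1}$, and the other terms yield multiples of $\hat p_j$. This completes the proof of (II).

Adding a multiple of $p_j$ to $q_j$ affects neither (III) nor (IV). We may thus fix
\begin{equation}\label{three}
q_j=p_{j+1}-s^2j(j+\nu)\,p_{j-1}.
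\end{equation}

\subsection{Skew-Orthogonality and Norms}\label{sec:skew}

We now apply $\cT$ in the single variable $x$. It multiplies $\cE$ by $e^{u(\sigma+\tau)^2/2}$, so that $\cT\cE=e^{x(\sigma+\tau)-s\sigma\tau}$. Consequently
\begin{equation}\label{lag}
\ell_j(x):=\cT\hat p_j(x)=\sum_{k=0}^j\frac{j!\,(j+\nu)!\,(-s)^{j-k}x^{2k+\nu}}{(j-k)!\,k!\,(k+\nu)!}=(-s)^jj!\,x^\nu L_j^{(\nu)}(x^2/s),
\end{equation}
with $L_j^{(\nu)}$ the Laguerre polynomial. Equation~\eqref{mixed} with $(u,v)$ replaced by $(0,s)$ gives $(\partial_\sigma\partial_\tau-s^2\sigma\tau)\cT\cE=(x^2-s-sx\partial_x)\cT\cE$. In view of~\eqref{three}, this means that
\begin{equation}\label{total}
w\,\cT\hat q_j=-s\,\partial_x\big(x\,w\,\ell_j\big).
\end{equation}

By~\eqref{rho} we have $\int_\R dx\,\hat f(x)\rho(x,\xi)=\sqrt{\pi u/2}\;w(\xi)\,\cT\hat f(\xi)$. We combine this with~\eqref{weights}, using parity to pass between $\R$ and $(0,\infty)$. For even polynomials we find
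\begin{align}
\langle f_1,f_2\rangle_e&=\frac{\pi u}2\int_0^\infty d\xi\int_0^\infty d\eta\,\sign(\eta-\xi)\,(w\,\cT\hat f_1)(\xi)\,(w\,\cT\hat f_2)(\eta),\label{pull2}\\
\int_0^\infty dx\,f(x)g(x)&=\sqrt{\frac{\pi u}{2}}\int_0^\infty d\xi\,(w\,\cT\hat f)(\xi).\label{pull1}
\end{align}
Now insert~\eqref{total}. Since $xw\ell_k$ vanishes at $0$ and $\infty$, we obtain for \emph{all} $j,k\geq0$, whatever their parities,
\begin{equation}\label{bi}
\langle p_j,q_k\rangle_e=\pi us\int_0^\infty d\xi\,\xi\,e^{-\xi^2/s}\ell_j(\xi)\ell_k(\xi)=h_j\delta_{jk},\qquad
\int_0^\infty dx\,q_k(x)g(x)=0 .
\end{equation}
Here the Laguerre orthogonality $\int_0^\infty dz\,z^\nu e^{-z}L_j^{(\nu)}L_k^{(\nu)}=\delta_{jk}(j+\nu)!/j!$ gives $h_j=\frac{\pi u}{2}s^{2j+\nu+2}j!(j+\nu)!$, which is the value in~\eqref{skew}. Taking $f=1$ in~\eqref{pull1} we also get
\begin{equation}\label{gbar}
\bar g=\frac{\pi a\sqrt{1-a^2}}{8}\Big(\frac{1-a^2}{2\pi}\Big)^{\nu/2}.
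\end{equation}

The rest of (III) follows from~\eqref{three} and~\eqref{bi}. Let $j$ and $k$ have equal parity. Since $q_j$ is a combination of $p_{j\pm1}$, we have $\langle q_j,q_k\rangle_e=0$. Solving~\eqref{three} recursively expresses $p_k$ as a combination of $q_{k-1},q_{k-3},\dots$ and, only for even $k$, of $p_0=1$. For odd indices this gives $\langle p_j,p_k\rangle_e=0$ and $\int_0^\infty p_kg=0$. For even indices it shows that $\langle p_j,p_k\rangle_e$ is a multiple of $\langle p_j,p_0\rangle_e=-\langle p_0,p_j\rangle_e$, which in turn is a multiple of $\langle p_0,p_0\rangle_e=0$.

Finally, by~\eqref{H} the products $e$ and $o$ agree on polynomials whose integral against $g$ vanishes. Moreover, the antisymmetry of $G$ implies $\int_0^\infty dy\,H(x,y)=0$, and hence $\langle f,1\rangle_o=0$ for every $f$. This proves (III).

\subsection{Normalisation and Kernels}\label{sec:kernels}

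What remains is the standard linear algebra of~\cite{TW,Rains,BS,Sinclair}, which we include for completeness. For even $n=2m$ let $\phi=(p_0,q_0,p_2,q_2,\dots,p_{n-2},q_{n-2})^\top$. For odd $n=2m-1$ we adjoin to $(0,\infty)$ a point $\star$ of unit mass. We declare all polynomials to be zero there, put $G_n(x,\star)=-G_n(\star,x)=g(x)$ and $G_n(\star,\star)=0$, and let $\phi=(1,\mathbf 1_\star,p_1,q_1,\dots,p_{n-2},q_{n-2})^\top$, with $\mathbf 1_\star$ the indicator of $\star$.

Let $\mu$ be Lebesgue measure plus finitely many point masses on $(0,\infty)$. In both cases
\begin{equation}\label{Z}
\cZ[\mu]:=\frac1{n!\,C_n}\int_{(0,\infty)^n}P_n\,d\mu^{n}
=\frac1{(2m)!}\int\det[\phi_i(x_l)]\Pf[G_n(x_i,x_l)]\,d\mu^{2m}=\Pf M[\mu],
\end{equation}
where $M[\mu]=\iint\phi(x)G_n(x,y)\phi(y)^\top d\mu(x)d\mu(y)$, and integrals without a stated domain include $\star$ when $n$ is odd. For the middle expression, note that our monic polynomials reproduce the Vandermonde determinant. For odd $n$ the determinant vanishes unless exactly one variable equals $\star$, and row and column operations turn $G$ into $H$ in the bordered Pfaffian. The last equality is de Bruijn's identity~\cite{dB}: all $(2m)!/(2^mm!)$ terms of the Pfaffian contribute equally, and expanding the determinant then gives the definition of $\Pf M[\mu]$.

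By (III), the matrix $M=M[dx]$ is block diagonal. Its blocks are $h_j\omega$, preceded by $\bar g\omega$ if $n$ is odd, where $\omega=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. As $P_n$ has integral one, \eqref{Z} yields $C_n^{-1}=n!\,\bar g^{\,\theta}\prod_jh_j$, with $j$ as in~\eqref{kernels}. Equivalently,
\begin{equation}
C_0=1,\qquad C_1=1/\bar g,\qquad C_n/C_{n+2}=(n+1)(n+2)\,h_n .
\end{equation}
The expression~\eqref{C} satisfies these relations, by~\eqref{gbar} and the duplication formula $\Gamma(\frac{r+1}2)\Gamma(\frac{r+2}{2})=2^{-r}\sqrt\pi\,r!$ at $r=n+2$ and $r=n+\nu$. This completes (I).

Now take $\mu=dx+\sum_{i=1}^kt_i\delta_{\lambda_i}$ with $t_i>0$. By its definition, $R_k$ is the coefficient of $t_1\cdots t_k$ in $\cZ[\mu]/\cZ[dx]$. Let $\psi(x)=\int dy\,G_n(x,y)\phi(y)$ for $x>0$. Its components are the $\tilde p_j,\tilde q_j$, preceded by $0,g$ if $n$ is odd. With
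\[
t=\diag(t_i),\qquad \mathsf G=[G_n(\lambda_i,\lambda_l)],\qquad
U=\big(\phi(\lambda_1),\dots,\phi(\lambda_k),-\psi(\lambda_1),\dots,-\psi(\lambda_k)\big),
\]
expansion of the double integral gives
\begin{equation}
M[\mu]=M+U\Lambda U^\top,\qquad
\Lambda=\begin{pmatrix}t\mathsf Gt&-t\\ t&0\end{pmatrix},\qquad
\Lambda^{-1}=\begin{pmatrix}0&t^{-1}\\-t^{-1}&\mathsf G\end{pmatrix}.
\end{equation}
Since $\omega^{-1}=-\omega$, the definitions~\eqref{kernels} say that
\[
\phi(x)^\top M^{-1}\phi(y)=I(x,y),\quad
\phi(x)^\top M^{-1}\psi(y)=-S(x,y),\quad
\psi(x)^\top M^{-1}\psi(y)=(D-G_n)(x,y).
\]
We insert this into $\det(M+U\Lambda U^\top)=\det M\,\det\Lambda\,\det(\Lambda^{-1}+U^\top M^{-1}U)$ and take the square root:
\begin{equation}
\frac{\cZ[\mu]}{\cZ[dx]}=t_1\cdots t_k\,\Pf\big[K(\lambda_i,\lambda_l)+\delta_{il}\,t_i^{-1}\omega\big]_{i,l=1}^k .
\end{equation}
The sign is correct because both sides are polynomials in the $t_i$ with constant term $1$. The coefficient of $t_1\cdots t_k$ on the right is $\Pf[K(\lambda_i,\lambda_l)]$, which proves (IV).

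\section{Conclusion}\label{sec:conc}

We have recovered the finite-$n$ solution of the chGOE--GAOE transition from the two limiting densities~\eqref{ends}. The GAOE density makes multiplication by $V$ preserve orthogonality, and this alone converts matrix noise into independent noise on $n$ coordinates. The chGOE density then supplies the sign of $V$, and with it the Pfaffian. In one variable the same smoothing leads to~\eqref{bi}, which serves even and odd $n$ at once. It also evaluates the norms $h_j$ directly, whereas in~\cite{AKMV} they were inferred from $C_n$. Reversing this order is what removes the Selberg integrals.

\appendix

\section{Evaluation of the Weight Functions}\label{app:weights}

Completing the square in~\eqref{rho} and substituting $\xi=\sqrt{8su}\,z$ gives
\begin{equation}
\rho(x,\xi)\,d\xi=\kappa\,e^{-2x^2}\,e^{-(z-\sqrt2\gamma x)^2}\frac{dz}{\sqrt\pi}.
\end{equation}
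Put $\alpha=\sqrt2\gamma x$ and $\beta=\sqrt2\gamma y$. Let $z_1=\alpha-\zeta_1$ and $z_2=\beta-\zeta_2$, where $\zeta_1,\zeta_2$ are independent with density $e^{-\zeta^2}/\sqrt\pi$. Then~\eqref{weights} reads
\begin{equation}\label{signs}
g(x)=\kappa\,x^\nu e^{-2x^2}\,\E[\sign(z_1)^\nu],\qquad
G(x,y)=\kappa^2(xy)^\nu e^{-2(x^2+y^2)}\,\E\,\epsilon(z_1,z_2).
\end{equation}
As $\E\sign z_1=\erf\alpha$, we obtain~\eqref{g}. The variables $(z_2\pm z_1)/\sqrt2$ are again independent Gaussians of variance $1/2$, with means $\gamma(y\pm x)$. Hence $\E\sign(z_2^2-z_1^2)=\erf[\gamma(y-x)]\erf[\gamma(x+y)]$, which is~\eqref{G} for $\nu=0$.

For $\nu=1$, inspection of the four quadrants shows that almost everywhere
\begin{equation}
\epsilon(z_1,z_2)=\sign(z_2^2-z_1^2)-(\sign z_2-\sign z_1)\sign(z_1+z_2).
\end{equation}
Given $\zeta_i$, the mean of $\sign(z_1+z_2)$ is $\erf[\alpha+\beta-\zeta_i]$. The subtracted term therefore has mean
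\begin{equation}
\int_\R\frac{d\zeta}{\sqrt\pi}\,e^{-\zeta^2}\big(\sign(\beta-\zeta)-\sign(\alpha-\zeta)\big)\erf[\alpha+\beta-\zeta]
=\frac2{\sqrt\pi}\int_\alpha^\beta d\zeta\,e^{-\zeta^2}\erf[\alpha+\beta-\zeta],
\end{equation}
as stated in~\eqref{G}.

\section{Extension to $a>1$}\label{app:cont}

Let $\gamma$ range over the connected domain $|\operatorname{Im}\gamma|<1$, $\gamma\ne0$. There $\operatorname{Re}(1+\gamma^2)>0$, so $a=(1+\gamma^2)^{-1/2}$ and $\sqrt{1-a^2}:=a\gamma$ are holomorphic and non-zero. The ranges $0<a<1$ and $a>1$ correspond to $\gamma>0$ and $\gamma\in i(0,1)$.

Written as integrals against $e^{-(z_1-\alpha)^2-(z_2-\beta)^2}/\pi$, the expectations in~\eqref{signs} are entire in $\gamma$, and so keep their closed forms. Since $\int_\R dz\,|e^{-(z-\alpha)^2}|=\sqrt\pi\,e^{(\operatorname{Im}\alpha)^2}$, we have
\begin{equation}
|g(x)|\le b(x),\qquad |G(x,y)|\le b(x)b(y),\qquad b(x)=|\kappa|\,|x|^\nu e^{-2(1-(\operatorname{Im}\gamma)^2)x^2}.
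\end{equation}
All integrals of polynomials against these weights are therefore holomorphic in $\gamma$. By~\eqref{J}, the moments $\langle f\rangle_n$ are polynomials in $a^2$, and so are the coefficients of $p_j$ and of $q_j$ in~\eqref{three}. The identity theorem now extends~\eqref{bi}, \eqref{gbar} and the equality of $\langle f\rangle_n$ with the integral of $f$ against~\eqref{jpdf} to $a>1$.

The tails remain Gaussian, so the moments identify the density as in Subsection~\ref{sec:pf}, and (I) follows. The proof of~\eqref{pgen} and~\eqref{q} did not use $a<1$. Neither did the deduction of (III) from~\eqref{bi}, nor that of (IV) from (I) and (III). All four statements thus hold for $a>1$ as well.

\end{document}
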